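\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cay}{Cay}
\title{A Classification of Orientably-Regular Embeddings\\ of Circulant Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
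\begin{document}
\maketitle

\begin{abstract}
The orientably-regular embeddings of complete graphs, complete bipartite graphs and complete multipartite graphs were classified by James and Jones (1985), Jones (2010), and Du and Zhang (2012). All these graphs are circulants. So are the graphs underlying the regular Cayley maps for cyclic groups, which Conder and Tucker (2014) classified. This paper solves the problem for the whole class of circulants, with no restriction on the order or the valency. We give an arithmetic criterion for a circulant to have an orientably-regular embedding, and we construct and count all such embeddings up to isomorphism.
\end{abstract}

\section{Introduction}

A \emph{map} is a 2-cell embedding of a connected graph in a closed surface. A map on an oriented surface is \emph{orientably-regular} if its group of orientation-preserving automorphisms is transitive, and hence regular, on the arcs. It is \emph{reflexible} if it is isomorphic to its mirror image, and \emph{chiral} otherwise. In this paper all surfaces are oriented, isomorphisms preserve orientation, and ``regular'' means orientably-regular.

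A basic problem of the subject is to find all regular embeddings of the graphs in a given class; see \cite{GNSS}. For complete graphs it was solved by Biggs \cite{Big} and James and Jones \cite{JJ}. For complete bipartite graphs it was solved by Jones \cite{Jon}, after the prime power cases \cite{JNS,DJKNS1,DJKNS2}. For complete multipartite graphs it was solved by Du and Zhang \cite{DZ}, after \cite{DKN1,ZD}.

The graphs in these three classes are \emph{circulants}, that is, Cayley graphs of cyclic groups. For other circulants the known results are partial. Wilson \cite{Wil2} constructed regular embeddings of some circulants and of some wreath graphs $C_m[n]$, and raised the question of how many regular maps share one graph. Du, Kwak and Nedela \cite{DKN} treated orders that are products of two primes. Conder and Tucker \cite{CT} classified the regular Cayley maps for cyclic groups; these are the embeddings in which a cyclic vertex-regular group acts on the map, and not only on the graph. More recently, Ding, Guo and Liu \cite{DGL} classified the regular embeddings of a family of Praeger--Xu graphs that includes $C_m[p]$ for odd primes $p\nmid m$. Hubard, Poto\v cnik and \v Sparl \cite{HPS} constructed chiral and reflexible embeddings of certain graphs $C_m[n]$ with $n\mid m$.

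We classify the regular embeddings of all circulants. Two vertices are \emph{twins} if they have the same neighbours. Let $X[n]$ be obtained from a graph $X$ by replacing each vertex by $n$ twins, so that $K_m[n]$ is the complete multipartite graph $K_{m[n]}$. Every connected circulant is uniquely of the form $X[n]$ with $X$ a twin-free circulant.

For $m\ge1$ and $r\in\Z_m^*$ with $-1\in\gen r$, put
\[
Y(m,r)=\Cay(\Z_m,\gen r),\qquad d=|\gen r|,\qquad g=\gcd(m,r+1).
\]
Thus $Y(1,1)$ is a vertex with a loop, $Y(2,1)=K_2$, and $d$ is even if $m\ge3$. The graph $Y(m,r)$ has twins exactly when $1+m/p\in\gen r$ for some prime $p$ with $p^2\mid m$. We call a graph with at least two vertices \emph{standard} if it is a direct product
\[
X=Y(m,r)\times K_{q_1}\times\dots\times K_{q_s}\qquad(s\ge0)
\]
in which $Y(m,r)$ is twin-free, each $q_i$ is the $f_i$-th power of a prime with $f_i\ge2$, the orders $m,q_1,\dots,q_s$ are pairwise coprime, and the valencies $d,q_1-1,\dots,q_s-1$ are pairwise coprime. These conditions force $s\le2$. We write $v_p$ for the $p$-adic valuation.

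\begin{theorem}[existence theorem]\label{exist}
Let $X$ be a connected twin-free circulant. Then $X[n]$ has a regular embedding if and only if $X$ is standard, $n$ is coprime to every $q_i-1$, and each prime $p\mid n$ satisfies one of the following conditions:
\begin{enumerate}
\item[\rm(i)] $m=2$;
\item[\rm(ii)] $m\ge3$ and $p\nmid d/2$; moreover $\gcd(g,p^3-p)>1$ if $p$ is odd, and $3\mid g$ or $4\mid g$ if $p=2$;
\item[\rm(iii)] $p$ is odd, $p\mid m$, and either $p\nmid d$ or $v_p(r^d-1)=v_p(m)$.
\end{enumerate}
\end{theorem}

To describe the embeddings, we write a regular map as a triple $(G;a,b)$, where $a$ is the rotation about a vertex, $b$ reverses an incident edge, and $G=\gen{a,b}$. The \emph{join} $\M_1\vee\M_2$, or parallel product \cite{Wil1}, is the map whose group is the subgroup of $G_1\times G_2$ generated by $(a_1,a_2)$ and $(b_1,b_2)$. If a finite commutative ring $W$ is generated by a unit $\rho$ with $-1\in\gen\rho$, then $\A(W,\rho)$ denotes the map generated by the permutations $a:v\mapsto\rho v$ and $b:v\mapsto1-v$ of $W$. We also need the integer polynomials
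\[
\Psi_g(\delta)=\prod_{0<j<g/2}\Bigl(\delta+2-2\cos\frac{2\pi j}{g}\Bigr),\qquad M=\Psi_g(0)=\frac{g}{\gcd(g,2)} .
\]

Fix $(m,r)$ with $m\ge3$ and a prime power $p^e>1$. Put $R=\Z_{p^e}$ and $k=v_p(m)$. There are five types of \emph{local maps} $\N_p$.

\begin{description}
\item[Type I] ($g\ge2$ and $p\nmid d/2$). The parameters are $\eps,\delta,\mu\in R$ with
\begin{equation}\label{three}
\eps\delta=0,\qquad \mu\delta=0,\qquad \eps\mu=\Psi_g(\delta),
\end{equation}
where $\eps\equiv0\pmod p$, or $g$ is even and $\eps\equiv2\pmod p$. With $t=\eps-1$, $x=a^2$ and $z=[x,b]$, the group is
\begin{equation}\label{pres}
\gen{a,b\mid b^2=x^{p^e}=z^{p^e}=1,\ z^x=z^{t^2},\ z^a=x^\delta z^t,\ [a,b]^M=z^\mu}
\end{equation}
if $g$ is even. If $g$ is odd, it is the quotient of \eqref{pres} by its unique central involution.

\item[Type II] ($k\ge1$, $p\nmid d$ and $r\not\equiv-1\bmod p$). The parameters are $\eps\in pR$ and $\mu\in R$ with $\eps\mu=p^k$. The map is $\A(W,\hat r+\zeta)$, where
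\[
W=\Z[\zeta]/(\zeta^2-\eps\zeta,\ p^e\zeta,\ p^k-\mu\zeta),
\]
and $\hat r$ is an integer with $\hat r\equiv r\pmod{p^k}$ and $\hat r^d\equiv1\pmod{p^{k+e}}$.

\item[Type III] (the conditions of type II, with $m$ even and $e\le k$). There is one map. It is generated by the permutations $a:(u,v)\mapsto(u+1,rv)$ and $b:(u,v)\mapsto(-u,v-u)$ of $R^2$.

\item[Type IV] ($p$ odd, $k\ge1$, $p\mid d$ and $v_p(r^d-1)=k$). The maps are $\A(\Z_{p^{k+e}},\rho)$ with $\rho\equiv r\pmod{p^k}$.

\item[Type V] ($m$ even and $p\nmid d$). The parameter is $t\in R^*$ with $t^{p-1}=1$ and $t^d\ne1$. The map is generated by $a:(u,v)\mapsto(u+1,tv)$ and $b:(u,v)\mapsto(v,u)$ on $R^2$.
\end{description}
When $m$ is even, the \emph{weight} of a local map of type I is the $p$-part of
\[
\gcd(2p^e,\ 2\delta,\ 2\eps-4,\ M-2\mu).
\]
All other local maps have weight $1$.

\begin{theorem}[classification theorem]\label{main}
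Let $X$ be standard, and let $n$ be coprime to every $q_i-1$.
\begin{enumerate}
\item[\rm(1)] The regular embeddings of $X$ are the maps
\[
\B=\A\bigl(\Z_m\times\F_{q_1}\times\dots\times\F_{q_s},\ (r',\omega_1,\dots,\omega_s)\bigr),
\]
where $r'$ generates $\gen r$ and $\omega_i$ generates $\F_{q_i}^*$. If $X=K_2\times K_q$ with $q$ a square, there are also the \emph{twisted} maps on $\Z_2\times\F_q$, generated by $a:(i,v)\mapsto(i,\omega v)$ and $b:(i,v)\mapsto(i+1,1-v^{\sqrt q})$, where $\omega$ generates $\F_q^*$. The only isomorphisms among these maps replace the primitive elements by Galois conjugates.
\item[\rm(2)] If $m=2$, the regular embeddings of $X[n]$ are the maps $\B\vee\N$, where $\B$ is as in {\rm(1)} and $\N$ is one of the regular embeddings of $K_{n,n}$, which are listed in \cite{Jon}.
\item[\rm(3)] If $m\ge3$, the regular embeddings of $X[n]$ are the maps
\[
\B\vee\bigvee_{p\mid n}\N_p ,
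\]
where $\B$ is as in {\rm(1)} and $\N_p$ is a local map for $(m,r')$ and $p^e=p^{v_p(n)}$. The only constraint is that each factor of type V satisfies $t^E=1$. Here $E$ is the product of the weights of all the $\N_p$, doubled if $4\mid m$ and $n$ is odd.
\end{enumerate}
In {\rm(2)} and {\rm(3)}, the map determines $\B$ and $\N$ up to isomorphism, and it determines the type and the parameters of every $\N_p$.
\end{theorem}

Let $\nu(\Gamma)$ be the number of regular embeddings of a graph $\Gamma$. By part (1), $\nu(X)=\phi(d)\prod_i\phi(q_i-1)/f_i$, and this number is doubled when twisted maps exist. For $m\ge3$, part (3) gives
\begin{equation}\label{count}
\nu(X[n])=\nu(X)\sum_{\pi}\ \sum_{(\N_p)_{p\notin\pi}}\ \prod_{p\in\pi}\bigl(\gcd(E,p-1)-\gcd(E,d,p-1)\bigr).
\end{equation}
Here $\pi$ runs over the sets of primes that divide $n$ but not $d$, with only $\pi=\emptyset$ allowed if $m$ is odd. The other primes dividing $n$ receive local maps of types I--IV, which are counted in Table 1.

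\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{c|l}
\multicolumn{2}{c}{\textbf{Table 1:} Numbers of local maps, when the type is allowed}\\[3pt]\hline
Type & Number\\\hline
I & the number of solutions of \eqref{three} with $\eps$ as specified;\\
 & this is $\frac12\bigl(\gcd(g,p-1)+\gcd(g,p+1)\bigr)-1$ if $g$ is odd and $p\nmid g$\\
II & $(e-1)\phi(p^e)+p^e$ if $e\le k$; \quad $k\,\phi(p^e)$ if $e>k$\\
III & $1$\\
IV & $p^e$\\\hline
\end{tabular}
\end{center}

\begin{cor}\label{refl}
A regular embedding of $X[n]$ with $X\ne K_2$ is reflexible if and only if $X$ is $K_4$, a cycle $C_m$, or $C_m\times K_4$ with $m$ odd, and every $\N_p$ has type I with $(\eps-2)\eps=(\eps-2)\mu=0$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item The classification in \cite{DZ} is the case where $X$ is complete, and it is not used in our proof. For $X=K_p$ with $p\ge5$, only type II occurs, and $k=1$. For $X=K_3$, only type I occurs, and $\Psi_3=\delta+3$. Then \eqref{three} has one solution if $p\neq3$, three if $p^e=3$, and $2\cdot3^{e-1}+9$ if $p=3$ and $e\ge2$. These are the numbers found in \cite{DZ}.
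\item The equations \eqref{three} also apply to $C_4[2^e]=K_{2^{e+1},2^{e+1}}$. Here $\Psi_4=\delta+2$. For $e\ge2$ there are $2^{e-1}$ solutions with $\mu$ odd and four with $\mu$ even, in agreement with the metacyclic and non-metacyclic counts of \cite{DJKNS1,DJKNS2}.
\item For $m\ne4$, the wreath graph $C_m[n]$ has a regular embedding if and only if $\gcd(m,p^3-p)>1$ for every odd prime $p\mid n$ and, when $n$ is even, $3\mid m$ or $4\mid m$.
\item Several ideas come from earlier work. Lemma~\ref{reduce} extends a reduction used in \cite{ZD,DZ}. The groups in Lemma~\ref{linear} are those of \cite{JNS,DJKNS1}, written in a linear form. The induction over primes in Section 6 and the maps of type V adapt Jones's method \cite{Jon}. The twisted maps are instances of the construction of Nedela and \v Skoviera \cite{NS} for canonical double covers.
\end{enumerate}
\end{rem}

Section 2 contains the preliminary results. Section 3 treats twin-free circulants and removes the factors $K_{q_i}$. Section 4 treats the graphs $C_g[p^e]$, and Section 5 the graphs $Y(m,r)[p^e]$. The proofs of the main results are completed in Section 6.

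\section{Preliminaries}

Groups act on the right, $[u,v]=u^{-1}v^{-1}uv$, and $\ncl u$ is the normal closure of $u$. A \emph{$p'$-element} is an element of order prime to $p$, and $O^p(G)$ is the subgroup generated by all of them.

From now on a map is any triple $\M=(G;a,b)$ with $G=\gen{a,b}$ finite and $b^2=1$, so multiple edges are allowed. Its vertices are the cosets of $\gen a$, and its valency is $|a|$. An isomorphism of maps is a group isomorphism that respects $a$ and $b$; see \cite{GNSS}. A normal subgroup $K$ gives a quotient map $\M/K$. We put $a'=a^b$. The map is \emph{bipartite} if $G^+=\gen{a,a'}$ has index $2$ in $G$.

We use the following description of arc-transitive circulants. It is the form given in \cite[Theorem 1.1]{LXZ} of a theorem of Kov\'acs \cite{Kov} and Li \cite{Li}.

\begin{pro}\label{circ}
Let $X$ be a connected twin-free arc-transitive circulant. Then
\[
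X\cong X_0\times K_{n_1}\times\dots\times K_{n_j},\qquad \Aut X=\Aut X_0\times S_{n_1}\times\dots\times S_{n_j}.
\]
Here $n_i\ge4$ for $i\ge1$, the numbers $n_0,\dots,n_j$ are pairwise coprime, and $X_0$ is a normal circulant of order $n_0\geq1$. That is, $X_0=\Cay(\Z_{n_0},S)$ for a subgroup $S\le\Z_{n_0}^*$ containing $-1$, and $\Aut X_0=\Z_{n_0}\rtimes S$.
\end{pro}

In particular, a vertex stabilizer in $\Aut X$ acts faithfully on the neighbours of that vertex.

We also use the following facts from \cite{Hup}. A product of two cyclic groups is supersolvable (VI.10.1), and it is metacyclic if it is a $p$-group with $p$ odd (III.11.5). A $p'$-automorphism of a $p$-group that is trivial on the Frattini quotient is trivial (III.3.18). If a group $K$ has abelian Sylow $p$-subgroups, then $p\nmid|K'\cap Z(K)|$ (IV.2.2).

\subsection{Blow-ups}

Let $\B=(G_0;a,b)$ have valency $d$. We call $\M=(G;a,b)$ an \emph{$n$-fold blow-up} of $\B$ if the elements $x=a^d$ and $y=x^b$ have order $n$, $\gen x\cap\gen y=1$, the set $H=\gen x\gen y$ is a normal subgroup of $G$, and $\M/H\cong\B$. In the language of \cite{Jon,DZ}, the group $H$ is isobicyclic. The letters $G_0,G,H,x,y$ keep this meaning throughout, and $z=x^{-1}y$.

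Let $p$ be the largest prime dividing $n$, and let $e=v_p(n)$. By supersolvability, $H$ has a normal Sylow $p$-subgroup $H_p$. Comparing orders shows that $\M$ is a $p^e$-fold blow-up of $\M/H_p$, and that $\M/H_p$ is an $(n/p^e)$-fold blow-up of $\B$.

\begin{lem}\label{reduce}
Let $X$ be a connected twin-free graph such that the vertex stabilizers in $\Aut X$ act faithfully on neighbourhoods. Then the regular embeddings of $X[n]$ are exactly the $n$-fold blow-ups of the regular embeddings of $X$.
\end{lem}
\begin{proof}
Let $(G;a,b)$ be a regular embedding of $X[n]$, and let $X$ have valency $d$. The group $G$ permutes the twin classes, so it acts on $X$. The element $x=a^d$ fixes a vertex of $X$ and all its neighbours. Hence $x$ and $y$ lie in the kernel $H$ of this action. Both have order $n$, and $\gen x\cap\gen y$ fixes an arc, so it is trivial. As $H$ acts semiregularly on the $n^2$ arcs from one twin class to an adjacent one, $H=\gen x\gen y$. The quotient $G/H$ is then arc-regular on $X$.

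Conversely, in a blow-up of an embedding of $X$ we have $\gen a\cap\gen{a'}\le\gen x\cap\gen y=1$, so the underlying graph is simple. There are $n$ vertices over each vertex of $X$ and $n^2$ arcs over each arc. Thus the graph is $X[n]$.
\end{proof}

A normal subgroup $K$ of $G_0$ \emph{lifts} to a blow-up if its preimage in $G$ is $K^*\times H$ for some $K^*\unlhd G$.

\begin{lem}\label{pull}
Let $K\unlhd G_0$ be generated by elements of order prime to $n$, and let $j=|K\cap\gen a|$ be prime to $n$. Then $\N\mapsto\B\vee\N$ is a bijection from the $n$-fold blow-ups of $\B/K$ to the $n$-fold blow-ups of $\B$ to which $K$ lifts.
\end{lem}
\begin{proof}
In the join we have $a^d=(1,x^j)$, where $x$ refers to $\N$. So the join contains $1\times H$ and is a blow-up of $\B$, with $K\times1$ as a lift of $K$. Conversely, let $K$ lift to $\M$. Then $K^*$ is generated by the elements of $K^*\times H$ of order prime to $n$. Hence it is unique, and it contains the subgroup of order $j$ of $\gen a$. Therefore $\M/K^*$ is a blow-up of $\B/K$, and $\M=\B\vee(\M/K^*)$.
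\end{proof}

\subsection{Blow-ups of prime power degree}

In this subsection $n=p^e>1$ and $R=\Z_{p^e}$. Since $H$ is generated by two elements and is not cyclic, its Frattini subgroup has index $p^2$, and so equals $\gen{x^p}\gen{y^p}$. Repeating this argument gives $\Phi^i(H)=\gen{x^{p^i}}\gen{y^{p^i}}$. The group $G_0$ acts on
\[
V=H/\Phi(H)=\F_px\oplus\F_py,
\]
where $a$ fixes $x$ and $b$ interchanges $x$ and $y$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[\rm(1)] If $\B$ is not bipartite, then $H$ contains no central involution of $G$.
\item[\rm(2)] Let $K\unlhd G_0$ be generated by $p'$-elements and act trivially on $V$. Let $\widetilde K$ be its preimage in $G$, and put $K^*=O^p(\widetilde K)$. Then $K^*$ centralizes $H$. If $K^*$ has abelian Sylow $p$-subgroups, then $K$ lifts. This happens in particular if $K$ has cyclic or trivial Sylow $p$-subgroups.
\end{enumerate}
\end{lem}
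\begin{proof}
(1) A central involution in $H$ gives a nonzero fixed vector in some factor $\Phi^i(H)/\Phi^{i+1}(H)$. Being fixed by $b$, this vector is $x^{2^i}y^{2^i}$. So $a$ acts trivially on the factor while $b$ does not, and $\B$ is bipartite.

(2) The $p'$-elements of $\widetilde K$ centralize $H$. Hence $K^*\cap H$ is a central $p$-subgroup of $K^*$. It lies in the derived group of $K^*$, because $K^*$ has no nontrivial $p$-quotient. It is therefore trivial when the Sylow $p$-subgroups of $K^*$ are abelian. Finally, a central extension with cyclic quotient is abelian.
\end{proof}

Let $L=Rx\oplus Ry$, and let $\lambda\in pR$, with $\lambda\in4R$ if $p=2$. Let $\ell$ be the linear form on $L$ with $\ell(x)=\ell(y)=\lambda$. The operation
\[
u*v=(1+\ell(v))\,u+v
\]
makes $L$ a group $H(\lambda)$, in which conjugation is given by
\begin{equation}\label{conj}
v^h=(1+\ell(h))\,v-\ell(v)\,h .
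\end{equation}
In this group $z=y-x$, $\ell(z)=0$ and $z^x=z^{1+\lambda}$. Also $x^j=\bigl(j+\binom j2\lambda+\binom j3\lambda^2+\cdots\bigr)x$, so $\gen x=Rx$, and similarly $\gen y=Ry$. Thus $H(\lambda)=\gen z\rtimes\gen x$ is isobicyclic and $\Phi^i(H(\lambda))=p^iL$. Every linear automorphism of $L$ that preserves $\ell$ is an automorphism of $H(\lambda)$.

\begin{lem}\label{linear}
Suppose that $p$ is odd or $d=2$. Then $(H,x,y)\cong(H(\lambda),x,y)$ for a unique $\lambda$. Moreover, $G$ acts linearly on $L$ and preserves $\ell$.
\end{lem}
\begin{proof}
We first show that $H$ is powerful, that is, $H'\le H^p$ for odd $p$ and $H'\le H^4$ for $p=2$. For odd $p$ this holds because $H$ is metacyclic. Let $p=2$ and $e\ge2$, and work in $\bar H=H/\Phi^2(H)$. The elements $x$ and $y$ centralize $\Phi(\bar H)\cong\F_2^2$, for otherwise they would induce two different transvections, which do not generate a $2$-group. The commutator $[x,y]$ is fixed by $b$, so it is $1$ or $x^2y^2$. In the second case $xy\Phi(\bar H)$ is the only nontrivial coset consisting of involutions. Then $a$ acts trivially on $V$, and hence on $\Phi(\bar H)$, which is generated by squares. So $x=a^2$ is central in $\bar H$, a contradiction. Thus $H$ is powerful.

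By \cite[Chapter 2]{DDMS}, the subgroup $\Omega=\Phi^{e-1}(H)$ is central in $H$, and the $p^{e-1}$-th power map induces an isomorphism $V\to\Omega$. We show by induction on $e$ that $z^x\in\gen z$. This is clear for $e=1$. In general, induction gives $z^x=z^{i}o$ with $o\in\Omega$. As $y=xz$, also $z^y=z^{i}o$. Conjugating the first equation by $b$, which inverts $z$, gives $o^b=o^{-1}$. Hence $o$ is a power of $x^{-p^{e-1}}y^{p^{e-1}}=z^{p^{e-1}}$, as required. So $H=\gen z\rtimes\gen x$ with $z^x=z^{1+\lambda}$. Since $H$ is powerful, $\lambda\in pR$, or $\lambda\in4R$ if $p=2$. Therefore $H\cong H(\lambda)$.

The element $b$ acts as the linear map interchanging $x$ and $y$. Put $z_1=z^a$. Then $z_1^x=z_1^{1+\lambda}\in Rz_1$, and $x,z_1$ is a basis of $L$. By \eqref{conj} we get $\ell(z_1)=0$. So the linear map $x\mapsto x$, $z\mapsto z_1$ preserves $\ell$, and it agrees with the action of $a$.
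\end{proof}

\begin{lem}\label{rigid}
Let $p$ be odd.
\begin{enumerate}
\item[\rm(1)] Let $p\nmid d$, and let $G_0$ act linearly on $L$ so that $a$ fixes $x$ and $b$ interchanges $x$ and $y$. Then $(L\rtimes G_0;\,ax,\,b)$ is a $p^e$-fold blow-up of $\B$.
\item[\rm(2)] Let $\M$ be a $p^e$-fold blow-up of $\B$ in which some normal $p'$-subgroup $N$ of $G_0$ fixes no nonzero vector of $V$. Then $p\nmid d$, $H$ is abelian, and $\M$ is the map that {\rm(1)} associates with the action of $G_0$ on $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $(ax)^d=dx$.

In (2), if $\lambda\ne0$ then $\ell$ induces a nonzero invariant linear form on $V$, and Maschke's theorem gives a vector fixed by $N$. So $H$ is abelian. By the Frattini argument, the normalizer $Q$ of a complement to $H$ in the preimage of $N$ is a complement to $H$ in $G$. Write $a=a_1h$ with $a_1\in Q$ and $h\in H$. Then $x=a^d$ is the image of $h$ under the operator $1+a+\dots+a^{d-1}$. If $p\mid d$, this operator vanishes on $V$, whether $a$ is diagonalizable or unipotent. Hence $p\nmid d$.

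The $p'$-part $a_0$ of $a$ lies in a conjugate $Q^{h_1}$, and $b$ lies in a conjugate $Q^{h_2}$, with $h_1,h_2\in H$. The centralizers $C_H(a_0)$ and $C_H(b)$ contain $x$ and $x+y$ respectively, so their sum is $H$. Thus one conjugate of $Q$ contains both $a_0$ and $b$. Since $a$ is the product of $a_0$ and a generator of $\gen x$, multiplication of $H$ by a scalar gives the required isomorphism.
\end{proof}

\section{Regular embeddings of twin-free circulants}

\begin{theorem}\label{base}
A connected twin-free circulant has a regular embedding if and only if it is standard. Its regular embeddings are as stated in Theorem~\ref{main}(1).
\end{theorem}
\begin{proof}
The listed maps are visibly regular embeddings of standard graphs. Conversely, let $(G_0;a,b)$ be a regular embedding of $X$. Decompose $X$ as in Proposition~\ref{circ}, and write $X_i=K_{n_i}$ for $i\geq1$. Label the vertices of each factor so that $a$ fixes $0$ and $b$ reverses the arc $(0,1)$.

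The element $a=(a_0,\dots,a_j)$ is a single cycle on the product of the neighbourhoods of $0$. So each $a_i$ is a single cycle on the neighbourhood of $0$ in $X_i$, and the valencies of the $X_i$ are pairwise coprime. In particular $S=\gen{a_0}$ is cyclic, and each $a_i$ is a power of $a$.

Put $N_i=G_0\cap\Aut X_i$. This is a normal subgroup of $G_0$ that contains $a_i$ and is semiregular on the arcs of $X_i$. For $i\ge1$ it is therefore sharply $2$-transitive with cyclic point stabilizer. Hence $n_i$ is a prime power, $N_i=\AGL(1,n_i)$, and $a_i$ is multiplication by a primitive element; see \cite{JJ}.

If $j=0$, then $G_0=\Aut X_0$. Let $j\ge1$ and $n_0\ne2$. If $n_0>2$, then $|S|$ is even, so $n_1$ is even and $n_0$ is odd. The conjugates of $-1\in S$ then generate all translations of $\Z_{n_0}$. Thus $N_0=\Aut X_0$, and comparing orders gives $G_0=\prod N_i$. In these cases $b$ is $v\mapsto1-v$ in every coordinate.

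If $j\ge1$ and $n_0=2$, then every $n_i-1$ with $i\ge1$ is even, so $j=1$. The second component of $b$ normalizes $\AGL(1,n_1)$, has order $2$ and interchanges $0$ and $1$. It is therefore $v\mapsto1-v^\sigma$ for a field automorphism $\sigma$ with $\sigma^2=1$.

Absorbing the factors $K_{n_i}$ of prime order into $X_0$, we see that $X$ is standard and that the map is in our list.

In a listed map $\A(W,\rho)$, translation by $1$ is $a^{|a|/2}b$ if $|a|$ is even, and is $b$ if $|a|$ is odd. So the map determines the pair $(W,\rho)$ up to ring isomorphism. Its group is metabelian, while the group of a twisted map is not. A twisted map determines the minimal polynomial of $\omega$, through the action of $a$ on the translations in $G_0^+=\AGL(1,q)$. This proves the assertion on isomorphisms. It also shows that $X$ determines $m$, $\gen r$ and the $q_i$.
\end{proof}

The next lemma shows that the factors $K_{q_i}$ contribute only a coprimality condition.

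\begin{lem}\label{field}
Let $q=q_0^f$, where $q_0$ is prime and $f\ge2$. Suppose that $G_0$ has a normal subgroup $N=F\rtimes\gen\omega\cong\AGL(1,q)$, where $\gen\omega=N\cap\gen a$ has order $q-1$, coprime to its index in $\gen a$. If $q=4$, suppose also that $\B$ is not bipartite. If $\M$ is an $n$-fold blow-up of $\B$, then $\gcd(n,q-1)=1$ and $N$ lifts to $\M$.
\end{lem}
\begin{proof}
If the conclusion holds for $\M/H_p$, then that map satisfies the hypotheses on $\B$. By induction we may therefore assume that $n=p^e$.

Since $\omega$ is irreducible on $F$, the action of $F$ on $V$ is trivial or faithful. Suppose it is faithful. Then $q_0\ne p$, since $p^2\nmid|\GL(2,p)|$. Over $\overline\F_p$, the group $F$ consists of all diagonal matrices of order dividing $q_0$. It then contains a nontrivial scalar, which commutes with $\omega$. This is impossible. So $F$ acts trivially, and the fixed space of $N$ on $V$ is that of $\omega$. This space is $G$-invariant and contains $x$. Hence $N$ acts trivially on $V$.

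Suppose that $p\mid q-1$, and let $D$ be the $p$-part of $q-1$. Then $F$ lifts to a subgroup $F^*$. Let $a_p$ be the $p$-part of $a$. In $G/F^*$, the subgroup $\gen{a_p}H$ is normal and has order $Dn^2$. It contains the cyclic groups $\gen{a_p}$ and $\gen{a_p^b}$ of order $Dn$. These meet trivially, because their subgroups of order $p$ lie in $\gen x$ and $\gen y$. So $Dn^2\ge D^2n^2$, a contradiction.

Thus $p\nmid q-1$, and $N$ is generated by $p'$-elements. If $p\ne q_0$, then $N$ lifts by Lemma~\ref{basic}(2). If $p=q_0$, the group $N^*$ of that lemma has a normal Sylow $p$-subgroup $S$, which is a central extension of $F$. The group $S'$ is a quotient of $\Lambda^2F$ on which $\omega$ acts trivially. The eigenvalues of $\omega$ on $\Lambda^2F$ are $\omega^{p^i+p^j}$ with $0\le i<j<f$, and one of them equals $1$ only if $q=4$. In that case $|S'|\le2$ and $S'\unlhd G$, so $S'=1$ by Lemma~\ref{basic}(1). Hence $S$ is always abelian, and $N$ lifts.
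\end{proof}

\section{Regular embeddings of $C_g[p^e]$}

For $g\ge2$, let $\C_g$ be the map in which $a$ and $b$ are involutions generating a dihedral group of order $2g$. Its graph is the cycle $C_g$, a double edge if $g=2$. In this section $d=2$, $x=a^2$ and $c=ab$.

\begin{theorem}\label{cycle}
The $p^e$-fold blow-ups of $\C_g$ are the maps defined by \eqref{three} and \eqref{pres} as in type I. Different triples $(\eps,\delta,\mu)$ give non-isomorphic maps.
\end{theorem}

We use two identities that follow from the definition of $\Psi_g$. If a matrix $c$ satisfies $c^2-(2+\delta)c+1=0$, then
\begin{equation}\label{cheb}
\sum_{i<M}c^{2i}=\Psi_{2M}(\delta)\,c^{M-1},\qquad \sum_{i<g}c^i=\Psi_g(\delta)\,c^{(g-1)/2}\quad(g\text{ odd}),
\end{equation}
where the sums start at $i=0$.

\subsection{The case $g=2M$}

By Lemma~\ref{linear}, $H=H(\lambda)$. In the basis $x,z$ of $L$ we have
\begin{equation}\label{ab}
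a:\ x\mapsto x,\ \ z\mapsto\delta x+tz;\qquad b:\ x\mapsto x+z,\ \ z\mapsto-z,
\end{equation}
for some $\delta\in R$ and $t\in R^*$. The square of $a$ must be conjugation by $x$, which means that $t^2=1+\lambda$ and $(1+t)\delta=0$. With $\eps=1+t$ these conditions become
\[
\lambda=\eps(\eps-2),\qquad\eps\delta=0.
\]
They imply $\lambda\delta=0$, so that $a$ preserves $\ell$. The restriction on $\lambda$ says that $\eps\equiv0$ or $2\pmod p$.

Fix such $\eps$ and $\delta$. Form the extension $\gen{H,a}$ with $a^2=x$ and the split extension $H\rtimes\gen b$, and let $U$ be their free product with $H$ amalgamated. Then $U/H$ is infinite dihedral. Put $w=[a,b]=a^{-1}a'$, so that
\begin{equation}\label{w}
w^b=w^{-1},\qquad w^a=zw^{-1}.
\end{equation}
The blow-ups with the given $\eps$ and $\delta$ are the quotients of $U$ by the normal subgroups of the form $\gen{w^Mh^{-1}}$ with $h\in H$. Such a subgroup is normal if and only if its generator centralizes $H$ and is inverted by $a$ and $b$.

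Let $S=1+w+\dots+w^{M-1}$, acting on $L$. The group law on $\ker\ell$ is addition, so \eqref{w} gives $(w^M)^a=(zS)\,w^{-M}$. Hence normality is equivalent to the following three conditions:
\begin{equation}\label{normal}
w^M\text{ acts on }H\text{ as }h\text{ does},\qquad h^b*h=0,\qquad h^a*h=zS .
\end{equation}

Write $h=\alpha x+\mu z$. The second condition reads
\[
(2+\lambda\alpha)\alpha=0,\qquad(1+\lambda\alpha)(\alpha-\mu)+\mu=0.
\]
The first of these equations gives $2\alpha=0$, so $\lambda\alpha=0$, and then the second gives $\alpha=0$. Thus the second condition says exactly that $h=\mu z$. By \eqref{conj}, the other two conditions become
\begin{align}
zS&=\mu\delta x+\mu\eps z,\label{c1}\\
z(w^M-1)&=0,\label{c2}\\
x(w^M-1)&=-\lambda\mu z.\label{c3}
\end{align}

From \eqref{ab}, using $t\delta=-\delta$, we compute
\begin{equation}\label{wmat}
x(w-1)=\delta x+(2+\delta-\eps)z,\qquad z(w-1)=\delta\bigl((2+\delta)x+(3+\delta)z\bigr).
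\end{equation}
The submodule $Rz+\delta L$ is invariant under $w$, and on it $w$ agrees with the matrix obtained by putting $\eps=0$. When $\eps=0$ we have $w=c^2$ and $c^2-(2+\delta)c+1=0$ as matrices, and $zc\equiv z\pmod{\delta L}$. Writing $\Psi=\Psi_g(\delta)$, we deduce from \eqref{cheb} that, for every $\eps$,
\begin{equation}\label{S}
zS=\Psi\,(z+\delta v_1),\qquad \delta xS=\delta\Psi\,v_2,
\end{equation}
where $v_1\in L$ and $v_2\in L\setminus pL$.

Assume \eqref{c1}. Since $w^M-1=S(w-1)=(w-1)S$, formula \eqref{wmat} gives
\[
z(w^M-1)=\mu\delta\bigl(\delta x+(2+\delta)z\bigr),\qquad
x(w^M-1)=\delta xS+\mu\delta(2+\delta)x-\lambda\mu z .
\]
If \eqref{c2} and \eqref{c3} also hold, then $\mu\delta(2+\delta)=0$ and $\delta xS=0$. By \eqref{S} we get $\delta\Psi=0$ and $zS=\Psi z$. Now \eqref{c1} gives $\mu\delta=0$ and $\eps\mu=\Psi$.

Conversely, suppose that $\mu\delta=0$ and $\eps\mu=\Psi$. Then $\delta\Psi=0$, so \eqref{S} gives \eqref{c1}, and the two displayed formulas give \eqref{c2} and \eqref{c3}. Thus the blow-ups correspond to the solutions of \eqref{three}. The parameters are read off from $(G;a,b)$, so they are invariants of the map.

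Finally, the formula for $x^j$ and the equation $\eps\delta=0$ show that $x^\delta=\delta x$. Hence $G$ satisfies the relations \eqref{pres}. In the group \eqref{pres}, the subgroup $\gen{x,z}$ is normal and has order at most $p^{2e}$, and the quotient is dihedral of order at most $4M$. So \eqref{pres} is a presentation of $G$.

\subsection{The case $g$ odd}

Let $(G;a,b)$ be a blow-up of $\C_g$. Its double cover $(G\times\gen\iota;\,a,\,b\iota)$, where $\iota^2=1$, is a blow-up of $\C_{2g}$. By Lemma~\ref{basic}(1), $Z(G)$ has odd order, so $\iota$ is the unique central involution of the cover. Conversely, if a blow-up of $\C_{2g}$ has a central involution $\iota$ in the coset $c^gH$, then it is the double cover of its quotient by $\gen\iota$. So we must decide which triples for $\C_{2g}$ admit such an involution.

Write $\Psi_{2g}=\Psi_g\Psi^-$. Then $\Psi^-(0)=1$, and hence
\begin{equation}\label{same}
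\delta\Psi_g(\delta)=0\quad\Longrightarrow\quad\Psi_{2g}(\delta)=\Psi_g(\delta).
\end{equation}

Suppose that $\iota$ exists. Then $c^g=1$ on $V$. As $\det c=-t\equiv\pm1\pmod p$ and $g$ is odd, we get $\eps\equiv0\pmod p$. So $c^2-(2+\delta)c+1=0$ on $V$. Since $c\neq1$ on $V$, \eqref{cheb} gives $\Psi_g(\delta)\equiv0\pmod p$.

If $p$ is odd, then $\Psi^-(\delta)$ is a unit. Otherwise the identity $c^g+1=\Psi^-(\delta)c^{(g-1)/2}(c+1)$ would give $c^g=-1$ on $V$. From $\delta\Psi_{2g}(\delta)=0$ and \eqref{same} we now obtain $\eps\mu=\Psi_g(\delta)$.

If $p=2$, then $\delta$ is a unit, because $\Psi_g(0)=g$ is odd. So $\eps=\mu=0$, $H$ is abelian, and $c^g=1$ on $L$. As $\det(c-1)=-\delta$ is a unit, \eqref{cheb} gives $\Psi_g(\delta)=0$. Thus \eqref{three} holds for $g$ in both cases.

Conversely, let \eqref{three} hold for $g$, with $\eps\equiv0\pmod p$. By \eqref{same} it holds for $2g$, and by \eqref{cheb} we have $c^g=1$ on $V$. If $p$ is odd, the normal subgroup $\gen{H,c^g}$ is the direct product of $H$ and a group of order $2$, which provides $\iota$.

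If $p=2$, then as above $\delta$ is a unit, $H$ is abelian, $c^g$ centralizes $H$, and $C_H(c)=1$. Hence $c^{2g}=1$. The group $\gen{c^g}$ is the centralizer of the normal subgroup $\gen{H,c}$ in the normal subgroup $\gen{H,c^g}$. So it is normal, and we may take $\iota=c^g$. This proves Theorem~\ref{cycle}.\qed

\section{Regular embeddings of $Y(m,r)[p^e]$}

In this section $\B=\A(\Z_m,r)$ with $m\ge3$, and $\M$ is a $p^e$-fold blow-up of $\B$. The element $c=a^{d/2}b$ of $G_0$ is translation by $1$. With $C=\gen c$ we have $G_0=C\rtimes\gen a$ and $c^a=c^r$.

Let $C_p$ and $C_{p'}$ be the $p$-part and the $p'$-part of $C$. Let $P$ be the preimage of $C_p$ in $G$, and let $a_0$ be the $p'$-part of $a$. Since $-1\in\gen r$, we have $r\not\equiv1$ modulo any odd prime divisor of $m$. Also $r\equiv-1$ modulo the $2$-part of $m$, because $-1$ is not a square modulo $4$.

\begin{theorem}\label{local}
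The $p^e$-fold blow-ups of $\B$ are the maps $\B\vee\N_p$ with $\N_p$ of type I, II, III or IV. Different types or parameters give non-isomorphic maps.
\end{theorem}

We begin with the action on $V$.

\begin{lem}\label{V}
If $p=2$, or if $c$ is semisimple on $V$, then $a^2$ acts trivially on $V$. Otherwise $p\mid m$, the element $c$ has a single eigenvalue $\eta=\pm1$, and $a$ has eigenvalues $1$ and $r$.
\end{lem}
\begin{proof}
In $\GL(2,2)$, the stabilizer of $x$ has order $2$. If $c$ is semisimple, then $a$ permutes its eigenspaces, of which there are at most two. So $a^2$ commutes with $c$ on $V$, and hence with $b$. It therefore fixes both $x$ and $y$.

Otherwise $c=\eta u$ on $V$, where $u\ne1$ is unipotent, and so $p\mid m$. The fixed line of $u$ is $G$-invariant, so it does not contain $x$. Hence $a$ is trivial on the quotient by this line, and $b$ acts there as $\eta$. Thus $\eta=\pm1$. The relation $u^a=u^r$ shows that $a$ acts on the line as $r$.
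\end{proof}

\subsection{Affine blow-ups}

We call $\M$ \emph{affine} if $p$ is odd, $c$ is unipotent on $V$, and $W=[P,a_0]$ is abelian. The element $c$ cannot be trivial on $V$, since $b$ does not fix $x$. So in an affine blow-up $k\ge1$, and $a$ has eigenvalues $1$ and $r$ on $V$.

\begin{lem}\label{affine}
Suppose that $p\mid d$ or $r\not\equiv-1\pmod p$. Then the affine blow-ups of $\B$ are the maps $\B\vee\N_p$ with $\N_p$ of type II or IV, and the parameters are invariants.
\end{lem}
\begin{proof}
Let $\M$ be affine. The group $C_{p'}$ is trivial on $V$, so it lifts. By Lemma~\ref{pull} we may factor it out and take $G_0=C_p\rtimes\gen a$, still with $|a|=d$.

The element $a_0$ has no nontrivial fixed point on $P/H$, and $C_H(a_0)=\gen x$ by Lemma~\ref{linear}. Since $W$ is abelian, coprime action gives $C_W(a_0)=1$ and $P=W\rtimes\gen x$. Hence $G=W\rtimes\gen a$, and $a$ acts as $r$ on each composition factor of the $\gen a$-module $W$.

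The involution $a^{dp^e/2}$ inverts $W$, and $b=a^{dp^e/2}c_0$ for some $c_0\in W$. This element generates $W$ as a module. So we may regard $W$ as a ring with identity $c_0$, generated by the element $T$ that gives the action of $a$. The group $Z=W\cap H$ has order $p^e$. It contains $z=[x,c_0]=1-T^d$, which also has order $p^e$. We have shown:
\begin{itemize}
\item[$(*)$] $W$ is a local ring generated by $T$, with an epimorphism $W\to\Z_{p^k}$, $T\mapsto r$, whose kernel $Z$ is cyclic of order $p^e$ and generated by $T^d-1$.
\end{itemize}

Conversely, assume $(*)$. Then $T^d$ acts on $Z$ as an integer congruent to $1$ modulo $p$. So $T^{dj}=1$ if and only if $p^e\mid j$, and $T^{dp^e/2}=-1$. Form $W\rtimes\gen a$ with $|a|=dp^e$, and put $b=a^{dp^e/2}c_0$ with $c_0=1\in W$. The $W$-component of $y^j$ is $1-T^{dj}$, so $\gen x\cap\gen y=1$. We obtain an affine blow-up with $H=Z\gen x$, and its join with $\B$ is $\B\vee\A(W,T)$. The pair $(W,T)$ is an invariant of this map. It remains to list the pairs that satisfy $(*)$.

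Let $p\nmid d$. Then $T^d-1=T^d-\hat r^d$ is a unit multiple of $\zeta=T-\hat r$, so $\zeta$ generates $Z$. Hence $\zeta^2=\eps\zeta$ and $p^k=\mu\zeta$ for unique $\eps\in pR$ and $\mu\in R$. Multiplying the second equation by $\zeta$ gives $\eps\mu=p^k$ in $R$. Conversely, let $\eps\mu=p^k$. In the ring $\Z[\zeta]/(\zeta^2-\eps\zeta,\,p^e\zeta)=\Z\oplus R\zeta$, the element $p^k-\mu\zeta$ is annihilated by $\zeta$. So the ideal it generates meets $R\zeta$ trivially, and the quotient satisfies $(*)$. This gives type II.

Let $p\mid d$. Write $T=r+\zeta$ with $\zeta\in Z$. Both $d\zeta$ and $\zeta^2$ lie in $pZ$, so $T^d-1\equiv r^d-1\pmod{pZ}$. Thus the integer $r^d-1$ generates $Z$. As $p^k\in Z$, this forces $v_p(r^d-1)=k$ and $W=\Z_{p^{k+e}}$. Conversely, if $v_p(r^d-1)=k$, then every $T\equiv r\pmod{p^k}$ in $\Z_{p^{k+e}}$ satisfies $(*)$. This gives type IV.
\end{proof}

\subsection{The case where $a^2$ is nontrivial on $V$}

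By Lemma~\ref{V}, $p$ is odd, $k\ge1$ and $r\not\equiv\pm1\pmod p$.

Suppose that $\eta=1$. By Lemma~\ref{linear}, $P$ has an $a_0$-invariant series with factors of order $p$, on each of which $a_0$ acts as $1$ or as $r$. Put $W=[P,a_0]$. Since $[W,a_0]=W$, only the eigenvalue $r$ occurs on $W/W'$. Hence only $r^2$ occurs on $W'/[W',W]$. But $r^2\not\equiv1,r\pmod p$, so $W'=1$. Thus $\M$ is affine, and Lemma~\ref{affine} gives type II or IV.

Suppose that $\eta=-1$. Then $m$ is even, and an element of $C_{p'}$ acts as $-1$ on $V$. By Lemma~\ref{rigid}(2), $p\nmid d$, $H$ is abelian, and $\M$ is determined by the action of $G_0$ on $L$. Multiply this action by the character $a\mapsto1$, $b\mapsto-1$, and replace $y$ by $-y$. By Lemma~\ref{rigid}(1), the new action belongs to a blow-up with $H$ abelian and $\eta=1$. This blow-up has type II. In it, $x$ acts on $Z$ as $(\hat r+\eps)^d$, so $\eps=0$. Hence $p^k=0$ in $R$, that is, $e\le k$. The new action is therefore
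\[
a:\ x\mapsto x,\ \ z\mapsto rz;\qquad b:\ x\mapsto x+z,\ \ z\mapsto-z.
\]
Conversely, if $e\le k$, this action does occur, in type II with $\eps=0$. Changing the sign of $b$ back and applying Lemma~\ref{rigid}(1) gives exactly one map, which is the map of type III.

\subsection{The case where $a^2$ is trivial on $V$}

The group $G_0/\ncl{a^2}$ is an extension of $\Z_{m'}$ by a group of order $2$, where $m'=\gcd(m,r^2-1)$. Since $r^{d/2}=-1$, either $d/2$ is odd or $m'\le2$. In both cases $r\equiv-1\pmod{m'}$, so $m'=g$. If $g=1$, this quotient is generated by $a$, and then $G$ fixes $x\in V$, which is false. So $g\ge2$ and $\B/\ncl{a^2}=\C_g$.

The group $K=O^p(\ncl{a^2})\unlhd G_0$ lies in $C\gen{a_0}$, so its Sylow $p$-subgroups are cyclic or trivial. By Lemma~\ref{basic}(2), it lifts to a subgroup $K^*$. Put $\bar G=G/K^*$, and let $D$ be the $p$-part of $d/2$. The normal closure $H^*$ of $a^2$ in $\bar G$ is a $p$-group containing $H$. The quotient $H^*/H$ is the product of $\gen{a^2}$, which has order $D$, and the image $J$ of $C_p^{\,r^2-1}$.

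The group $J$ is trivial if $p\nmid m$ or $p=2$. It is also trivial if $p$ is odd and $r^2\not\equiv1\pmod p$, for then $C_p=[C_p,a_0^2]\le K$. In the remaining case $p$ is odd and $p\mid g$. Then $|C_p^{\,r^2-1}|$ is the order of $r^2$ modulo $p^k$, which divides $D$. Therefore
\[
|H^*|\le D^2p^{2e}.
\]
On the other hand, $\gen{a^2}$ and $\gen{a'^2}$ are cyclic subgroups of $H^*$ of order $Dp^e$. They meet trivially, since $\gen x\cap\gen y=1$. So equality holds, and $\M/K^*$ is a $Dp^e$-fold blow-up of $\C_g$.

If $D=1$, then Lemma~\ref{pull} and Theorem~\ref{cycle} show that $\M=\B\vee\N_p$ with $\N_p$ of type I. They also show that every triple occurs, and that the triple is an invariant of $\M$.

Let $D>1$. Then $|J|=D$, so $p$ is odd, $p\mid g$, $d/2$ is odd, and $K\cap C_p=1$. Let $(\eps,\delta,\mu)$ be the triple of $\M/K^*$, and put $w=[a,b]$ and $z^*=[a^2,b]=w^aw$. In $G_0$ we have $w=c^{1-r}$, so $z^*$ is a power of $w$ in $\bar G/H$. As $w$ has order $M$ modulo $H^*$, it follows that $z^*$ is a power of $w^M=(z^*)^\mu$ in $\bar G/H$. The order of $z^*$ in this group is $D>1$, so $\mu$ is a unit.

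By \eqref{three}, $\delta=0$ and $\eps\equiv0\pmod p$. Hence $ab$ is unipotent on $V$, by \eqref{ab}, and so is $c=a^{d/2}b$. Moreover $z^*\in\gen w$ in $\bar G$, so \eqref{w} shows that $\bar G'=\gen w$ is cyclic. Since $P\cap K^*=1$, the group $[P,a_0]$ embeds in $\bar G'$. Thus $\M$ is affine, and it has type IV by Lemma~\ref{affine}.

Finally, the four types are distinct. Type IV is the only one with $p\mid d/2$. Among the others, type I is the only one in which $a^2$ is trivial on $V$, and types II and III have different values of $\eta$. This proves Theorem~\ref{local}.\qed

\section{Proofs of the main results}

For a bipartite map $\M$, let $E(\M)$ be the order of the quotient of $G^+$ by the normal closure of $a'$ in $G^+$. This quotient is generated by $a$. So $G^+$ has a linear character with $a\mapsto\vartheta$ and $a'\mapsto1$ if and only if $\vartheta^{E(\M)}=1$.

\begin{lem}\label{weight}
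Let $\B=\A(\Z_m,r)$ with $m\ge4$ even.
\begin{enumerate}
\item[\rm(1)] $E(\B)=2$ if $4\mid m$, and $E(\B)=1$ otherwise.
\item[\rm(2)] If $\N_p$ has type I, II, III or IV, then the $p$-part of $E(\B\vee\N_p)$ is the weight of $\N_p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $G_0^+=\gen{c^2}\rtimes\gen a$ and $a^{-1}a'=c^{1-r}$. The element $c^2$ is inverted by $a^{d/2}$, so $E(\B)$ divides $\gcd(m/2,2)$. If $4\mid m$, then $\B$ has the quotient $\C_4$, and $E(\C_4)=2$.

(2) Let $\chi$ be a linear character of $G^+$ of $p$-power order with $\chi(a')=1$, and put $\vartheta=\chi(a)$. In types II--IV, $p$ is odd and $a'$ has the eigenvalue $r\not\equiv1$ on $V$. If $\chi$ were nontrivial on $H$, then $a'$ would act trivially on $V/\F_py$ as well as on $\F_py$, which is impossible. So $\chi$ is a character of $G_0^+$, and it is trivial by (1).

In type I, $\chi$ is trivial on the lift of $\ncl{a^2}$, which is generated by $p'$-elements. So we may work in $\N_p$. With the notation of Section 4.1, its group $G^+$ is obtained from the free product of $\gen{H,a}$ and $\gen{H,a'}$, amalgamated over $H$, by imposing $w^M=z^\mu$. A character of $H$ with $x\mapsto\vartheta^2$ and $y\mapsto1$ exists if and only if $\vartheta^{2p^e}=\vartheta^{2\lambda}=1$. It is then given by $\alpha x+\beta y\mapsto\vartheta^{2\alpha}$. Now
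\[
y^a=(2+\delta-\eps)x+ty,\qquad x^{a'}=tx+(2+\delta-\eps)y.
\]
So this character is invariant under $a$ and $a'$ if and only if $\vartheta^{2\delta}=\vartheta^{2\eps-4}=1$, and these equations imply $\vartheta^{2\lambda}=1$. Since $\chi(w)=\vartheta^{-1}$ and $\chi(z)=\vartheta^{-2}$, the last relation imposes $\vartheta^{M-2\mu}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Theorem~\ref{base}. By Proposition~\ref{circ} and Lemma~\ref{reduce}, the regular embeddings of $X[n]$ are the $n$-fold blow-ups of the maps $\B$ in (1). Each blow-up determines $\B$.

Apply Lemmas~\ref{field} and~\ref{pull} to each factor $K_{q_i}$. The hypothesis for $q_i=4$ holds because $m$ is then odd. We find that the blow-ups of $\B$ are, without repetition, the joins of $\B$ with the blow-ups of $\A(\Z_m,r')$. For $m=2$, the latter are the regular embeddings of $K_{n,n}$. This proves (2).

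For (3) we may now assume that $\B=\A(\Z_m,r)$. We use induction on the number of primes dividing $n$, and at the same time prove that $E(\M)=E$ when $m$ is even. Let $p$ be the largest prime dividing $n$. Put $\M_1=\M/H_p$, with group $G_1$, and put $N=H/H_p$ and $V=H_p/\Phi(H_p)$.

If $N$ acts trivially on $V$, then $H=H_p\times H_{p'}$ and $\M=\M_1\vee(\M/H_{p'})$. The second factor is a $p^e$-fold blow-up of $\B$, so Theorem~\ref{local} applies to it. Conversely, the join of two blow-ups of $\B$ of coprime degrees is a blow-up, and it determines both of them.

Suppose that $N$ acts nontrivially on $V$. Then $p$ is odd. Put $x_p=x^{n/p^e}$ and $y_p=y^{n/p^e}$. By supersolvability and Maschke's theorem, $N$ is diagonalizable on $V$, so $x$ and $y$ commute on $V$. Both act nontrivially, with fixed lines $\F_px_p$ and $\F_py_p$ respectively. These lines are therefore eigenspaces for two different nontrivial characters of $N$.

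By Lemma~\ref{rigid}(2), applied to $\M$ as a blow-up of $\M_1$, we have $p\nmid d$ and $H_p=Rx_p\oplus Ry_p$ is abelian. Moreover, $\M$ is determined by $\M_1$ and the action of $G_1$ on $H_p$. The two summands are the homogeneous components for $N$. So $a$ preserves both of them, and $b$ interchanges them. Hence $m$ is even, and the action is induced from a character of $G_1^+$ with $a\mapsto t$ and $a'\mapsto1$. The order of $a$ in $G_1$ is prime to $p$, so the conditions on $t$ are
\[
t^{p-1}=1,\qquad t^{E(\M_1)}=1,\qquad t^d\ne1.
\]
By Lemma~\ref{rigid}(1), every such $t$ gives a blow-up. It is the join of $\M_1$ with the local map of type V, and $t$ is an invariant of it.

It remains to compute $E(\M)$ for even $m$. Let $p_1$ be any prime. If $p_1\mid n$ and $\N_{p_1}$ has type I, II, III or IV, then $\B\vee\N_{p_1}$ is a quotient of $\M$ by a $p_1'$-subgroup of $H$. So the $p_1$-part of $E(\M)$ is the weight of $\N_{p_1}$, by Lemma~\ref{weight}(2). If $\N_{p_1}$ has type V, or if $p_1\nmid n$, then $p_1\nmid|H:H'|$. So $E(\M)$ and $E(\B)$ have the same $p_1$-part. By Lemma~\ref{weight}(1), we conclude that $E(\M)=E$.

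The order of a type V parameter at a prime $p$ involves only primes smaller than $p$. At those primes, $E$ agrees with the corresponding number $E(\M_1)$. So the condition $t^{E(\M_1)}=1$ is equivalent to $t^E=1$. This proves (3), and \eqref{count} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist} and of Table 1]
If $X[n]$ has a regular embedding, then $X$ is arc-transitive. By Lemma~\ref{reduce}, Theorem~\ref{base} and Lemma~\ref{field}, $X$ is standard and $n$ is coprime to every $q_i-1$.

If $m=1$, the reduction above ends at the map with trivial group. This map has no blow-up with $n>1$, because $x$ and $y$ are not conjugate in $H$. If $m=2$, a blow-up with $H=\Z_n\times\Z_n$ always exists. So let $m\ge3$. We determine when each type is present.

For type I, let $g\ge2$ and $p\nmid d/2$. The following triples $(\eps,\delta,\mu)$ are solutions:
\begin{itemize}
\item $(2,0,M/2)$, if $p$ is odd and $g$ is even, or if $p=2$ and $4\mid g$;
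\item $(p,0,g/p)$, if $g$ is odd and $p\mid g$;
\item $(0,-3,0)$, if $3\mid g$.
\end{itemize}
Outside the first two cases, $p\nmid M$ and $\eps\equiv0\pmod p$. Then $\delta$ must be a unit, $\eps=\mu=0$ and $\Psi_g(\delta)=0$. A nonzero root of $\Psi_g$ in $\F_p$ has the form $\xi+\xi^{-1}-2$, where $\xi\ne1$, $\xi^g=1$, and $\xi^{p-1}=1$ or $\xi^{p+1}=1$. For $p=2$ this requires $3\mid g$. For odd $g$ prime to $p$, the polynomial $\Psi_g$ is separable modulo $p$, and Hensel's lemma gives the number in Table 1. Thus type I is present exactly when (ii) holds.

In type II, each $i$ with $1\le i\le\min(k,e-1)$ gives $\phi(p^{e-i})$ values of $\eps$ of valuation $i$, and each of them gives $p^i$ values of $\mu$. The value $\eps=0$ gives $p^e$ further solutions if $e\le k$. So type II is present whenever it is allowed. The numbers for types III and IV are immediate.

Each of types II--IV implies (iii), and type V implies (ii). Conversely, (iii) gives type II or IV, unless $p\nmid d$ and $r\equiv-1\pmod p$; in that case (ii) holds. Since types I--IV can be chosen independently at different primes, the theorem follows.
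\end{proof}

\begin{proof}[Proof of Corollary~\ref{refl}]
The mirror image of $(G;a,b)$ is $(G;a^{-1},b)$. If $\M$ is reflexible, then so is $\B$. By Theorem~\ref{main}(1), $\B$ is reflexible if and only if $r^2=1$ and each $\omega_i$ is Galois conjugate to its inverse. The second condition means that $q_i=4$. This gives the listed graphs $X$, and then only types I and V can occur. In type V, the mirror image has parameter $t^{-1}\ne t$.

In type I, replacing $a$ by $a^{-1}$ multiplies the vectors $x,y,z$ by $-t^{-2}$. The element $a^{-1}$ sends $z$ to $\delta x+t^{-1}z$. Also $[a^{-1},b]=(w^{-1})^{a^{-1}}$ has $M$-th power $-\mu t^{-1}z$. So $(t,\delta,\mu)$ becomes $(t^{-1},\delta,t\mu)$. These triples agree if and only if $t^2=1$ and $(t-1)\mu=0$, which is the stated condition.
\end{proof}

\end{document}
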